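\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\M}{{\sf M}}
\newcommand{\sx}{{\sf x}}
\newcommand{\sy}{{\sf y}}
\newcommand{\h}{{\sf h}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Hil}{\mathscr H}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\TestV}{TestV}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

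\title{Short proofs for partial derivatives on nonsmooth products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Gigli and Rigoni on second derivatives in a product of metric measure spaces, namely:
\begin{itemize}
\item[i)] Schwarz's theorem for infinitesimally Hilbertian spaces;
\item[ii)] the description of $W^{2,2}$, of the Hessian and of the covariant derivative on a product of $\RCD(K,\infty)$ spaces in terms of the factors.
\end{itemize}
The proofs rest on an elementary lemma about closed operators, on the fact that sections of test functions are test functions, and on Koszul's formula. The same tools answer a question of Gigli and Rigoni about the space $H^{2,2}$ of the product.
\end{abstract}

\tableofcontents

\section{Introduction}

On a product of Riemannian manifolds, the covariant derivative of a vector field $v=(v_\sx,v_\sy)$ is found by differentiating each component in each variable:
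\begin{equation}\label{eq:intro}
\nabla_Cv=\begin{pmatrix}\nabla_{C,\sx}v_\sx&\nabla_\sx v_\sy\\ \nabla_\sy v_\sx&\nabla_{C,\sy}v_\sy\end{pmatrix}.
\end{equation}
Indeed, the right hand side is compatible with the metric, it is torsion free by Schwarz's theorem, and only one connection has both properties.

For metric measure spaces, with vector fields understood as in \cite{G}, the first order calculus on products was developed in \cite{AGS14,AGS15,GR17}; see also \cite{ERS}. The second order calculus is due to Gigli and Rigoni \cite{GR20}, whose proofs are the only ones we know of. This note shows that the smooth argument above can be carried over to their setting. We prove:
\begin{itemize}
\item[i)] the symmetry of mixed derivatives (Theorem \ref{thm:schwarz}, which contains \cite[Theorem 3.15]{GR20});
\item[ii)] on a product of $\RCD(K,\infty)$ spaces, that either side of \eqref{eq:intro} exists in $L^2$ if and only if the other does, that they then agree, and that the same holds for the Hessian (Theorems \ref{thm:up}, \ref{thm:down} and \ref{thm:hess}, which are \cite[Theorems 4.7, 4.12, 4.15, 4.18]{GR20}).
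\end{itemize}
A last section, not needed for i) and ii), recovers \cite[Propositions 4.8, 4.13, 4.19]{GR20}. It also gives a positive answer to the question about $H^{2,2}$ raised after Theorem 4.7 of that paper.

Three observations shorten the proofs. First, the module-valued derivative of \cite{GR20} is the gradient acting on one factor of a Hilbert tensor product. Hence a single lemma on closed operators replaces the calculus developed there for such maps, as well as the three arguments by averaging over partitions and lower semicontinuity \cite[Propositions 3.6, 4.9, 4.16]{GR20}. Second, almost every section of a test function on the product is a test function. Hence Fubini's theorem and Koszul's formula give \eqref{eq:intro}, with no approximation of test functions by products as in \cite[Lemma 4.5]{GR20}. Third, an algebraic identity produces test vector fields tangent to one factor, which isolate the four blocks. The Hessian needs no separate computation.

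From \cite{GR20} we take the definitions, the integration by parts behind Schwarz's theorem and the idea of testing one variable at a time, but none of the results proved there is used. Lemma \ref{le:closed} is in substance classical operator theory (see \cite[Section VIII.10]{RS} and \cite{Ko}), and so is the spectral description of a product Dirichlet form (see \cite[Chapter V]{BH}). Hilbert tensor products of cotangent modules also appear in \cite{Br}. The heat flow argument in Lemma \ref{le:few} is standard, and a version of it occurs in \cite[Proposition 3.6]{GR20}.

\section{Notation and preliminary results}

\subsection{First order calculus}

All metric measure spaces are complete, separable and infinitesimally Hilbertian, with a non-zero measure finite on bounded sets. Reference measures are omitted from integrals. We identify 1-forms with vector fields and write $\nabla$ also for the differential. Pointwise products and norms are denoted by $\la\cdot,\cdot\ra$ and $|\cdot|$, those of Hilbert spaces by $(\cdot\,|\,\cdot)$ and $\|\cdot\|$. A set is \emph{total} if its linear span is dense.

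We recall from \cite{G} that on such a space $\M$ the tangent module $L^2(T\M)$ is separable, and that $\nabla$ is a closed, densely defined operator from $L^2(\M)$ to $L^2(T\M)$ with adjoint $-\Div$. We have $\Delta=\Div\nabla$ and $W^{1,2}(\M)=\Dom((-\Delta)^{1/2})$. If $h\in W^{1,2}(\M)$ and $w\in\Dom(\Div)$ are bounded, then $hw\in\Dom(\Div)$ and
\begin{equation}\label{eq:leib}
\Div(hw)=h\Div w+\la\nabla h,w\ra.
\end{equation}
Every separable Hilbert module $\Hil$ has a \emph{local Hilbert base} \cite[Section 1.4]{G}: a pointwise orthogonal sequence $(e_j)$ in its $L^0$-completion, with $|e_j|\in\{0,1\}$ a.e., such that $k=\sum_j\la k,e_j\ra e_j$ for all $k\in\Hil$.

\subsection{Product spaces}

Throughout, $\Z:=\X\times\Y$ carries the product measure and the distance $({\sf d}_\X^2+{\sf d}_\Y^2)^{1/2}$. A subscript $\sx$ or $\sy$ on an operator names the variable on which it acts. The following first order result is needed in order to state \eqref{eq:intro}.

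\begin{theorem}[{\cite[Section 6.4]{AGS14}, \cite[Section 5.1]{AGS15}, \cite[Theorem 3.13, Proposition 3.14]{GR17}}]\label{thm:first}
If $\X,\Y$ are $\RCD(K,\infty)$ spaces, so is $\Z$. A function $f\in L^2(\Z)$ belongs to $W^{1,2}(\Z)$ if and only if almost all sections $f(\cdot,y)$, $f(x,\cdot)$ are in $W^{1,2}$ and $|\nabla_\sx f|,|\nabla_\sy f|\in L^2(\Z)$. There is a pointwise orthogonal decomposition of modules
\[
L^2(T\Z)=L^2(\Y;L^2(T\X))\oplus L^2(\X;L^2(T\Y)),\qquad v=(v_\sx,v_\sy),
\]
in which $\nabla f=(\nabla_\sx f,\nabla_\sy f)$.
\end{theorem}

By Fubini's theorem it follows that
\begin{equation}\label{eq:div}
\Div w=\Div_\sx w_\sx+\Div_\sy w_\sy
\end{equation}
whenever the two terms on the right exist in $L^2(\Z)$.

\section{First order derivatives in one of two variables}

\subsection{Closed operators acting on one factor}

Let $H,H',G$ be separable Hilbert spaces, and let $H\otimes G$ be the Hilbert tensor product. For $u\in H\otimes G$ and $k\in G$ define $u[k]\in H$ by $(u[k]\,|\,\xi)=(u\,|\,\xi\otimes k)$. A \emph{realization} of $G$ is a unitary identification $G\cong L^2(S,\sigma)$ with $\sigma$ a $\sigma$-finite measure; an orthonormal basis is an example. It identifies $H\otimes G$ with $L^2(S;H)$, and then $u[k]=\int_Sku\,\dd\sigma$.

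\begin{lemma}\label{le:closed}
Let $D$ be a closed, densely defined operator from $H$ to $H'$. Fix a realization of $G$ and a total set $\mathcal G\subset G$. For $u\in H\otimes G$ and $a\in H'\otimes G$ the following are equivalent:
\begin{itemize}
\item[a)] $u(s)\in\Dom(D)$ and $Du(s)=a(s)$ for a.e.\ $s$;
\item[b)] $u[k]\in\Dom(D)$ and $D(u[k])=a[k]$ for all $k\in\mathcal G$;
\item[c)] $(a\,|\,\xi\otimes k)=(u\,|\,D^*\xi\otimes k)$ for all $\xi\in\Dom(D^*)$ and $k\in\mathcal G$.
\end{itemize}
Such an $a$ exists if and only if $u(s)\in\Dom(D)$ for a.e.\ $s$ and $\int_S\|Du(s)\|^2\,\dd\sigma<\infty$.
\end{lemma}

\begin{proof}
Let $P$ be the projection of $H\oplus H'$ onto the orthogonal complement of the graph of $D$, and put $F(s):=P(u(s),a(s))$. Then a) says that $F=0$, and b) says that $F[k]=0$ for all $k\in\mathcal G$. These are equivalent because $\mathcal G$ is total. Conditions b) and c) are equivalent because $D^{**}=D$. For the last claim, $s\mapsto Du(s)$ is measurable, since $(Du(s)\,|\,\xi)=(u(s)\,|\,D^*\xi)$ for $\xi$ in a dense set.
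\end{proof}

In particular the conditions depend neither on the realization nor on $\mathcal G$. When they hold we write $a=D_\sx u$. The symbol $D_\sy$ has the same meaning for an operator on the second factor. If the norm of an undefined derivative is set to $+\infty$, then
\begin{equation}\label{eq:norm}
\|D_\sx u\|^2=\int_S\|Du(s)\|^2\,\dd\sigma\qquad\text{in every realization of }G.
\end{equation}
For $G=L^2(\Y)$ in its natural realization, $D_\sx$ is just $D$ applied to the sections.

\subsection{Maps with values in a Hilbert module}\label{se:mod}

Let $\Hil$ be a separable Hilbert module over $\Y$ with local Hilbert base $(e_j)$. For $F\in L^2(\X;\Hil)$ put $F^j(x,y):=\la F(x),e_j\ra(y)$. By \cite[Definition 3.7]{GR20}, $F\in W^{1,2}(\X;\Hil)$ means that $F^j(\cdot,y)\in W^{1,2}(\X)$ for all $j$ and a.e.\ $y$, with $\sum_j\int_\Z|\nabla_\sx F^j|^2<\infty$. The differential of $F$ is then the pointwise tensor
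\begin{equation}\label{eq:dF}
\nabla_\sx F=\sum_j\nabla_\sx F^j\otimes e_j.
\end{equation}

Now $k\mapsto\la k,e_j\ra(y)$ is a realization of $\Hil$ on $S:=\{(y,j):|e_j|(y)=1\}\subset\Y\times\N$. The square integrable tensors $\sum_j\xi_j\otimes e_j$ form the space $L^2(S;L^2(T\X))=L^2(T\X)\otimes\Hil$, in which $\xi\otimes k$ is the pointwise product of $\xi$ and $k$. So the definition just recalled is condition a) of Lemma \ref{le:closed} for $D=\nabla$ and $G=\Hil$. Consequently $F\in W^{1,2}(\X;\Hil)$ with $\nabla_\sx F=A$ if and only if
\begin{equation}\label{eq:weak}
(A\,|\,\xi\otimes k)=-(F\,|\,\Div\xi\otimes k)\qquad\text{for all }\xi\in\Dom(\Div)\text{ and all $k$ in a total subset of }\Hil.
\end{equation}

\subsection{Symmetry of mixed derivatives}

We always write the factor over $\X$ first, so both mixed derivatives live in $L^2(T\X)\otimes L^2(T\Y)$. In \cite{GR20} the last derivative comes first, and the identity below reads $\dd_\sx\dd_\sy f=(\dd_\sy\dd_\sx f)^{\rm tr}$.

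\begin{theorem}\label{thm:schwarz}
Let $\X,\Y$ be infinitesimally Hilbertian, and let $f\in L^2(\Z)$ be such that $\nabla_\sx f$ and $\nabla_\sy f$ exist in $L^2$. If $\nabla_\sx f\in W^{1,2}(\Y;L^2(T\X))$, then $\nabla_\sy f\in W^{1,2}(\X;L^2(T\Y))$ and
\[
\nabla_\sx\nabla_\sy f=\nabla_\sy\nabla_\sx f.
\]
\end{theorem}

\begin{proof}
Let $\xi\in L^2(T\X)$ and $\zeta\in L^2(T\Y)$ be in the domains of the divergences. Three applications of \eqref{eq:weak} give
\[
(\nabla_\sy\nabla_\sx f\,|\,\xi\otimes\zeta)=-(\nabla_\sx f\,|\,\xi\otimes\Div\zeta)=(f\,|\,\Div\xi\otimes\Div\zeta)=-(\nabla_\sy f\,|\,\Div\xi\otimes\zeta).
\]
Such $\zeta$ are dense in $L^2(T\Y)$, as the adjoint of a closed operator is densely defined. So \eqref{eq:weak} holds for $F=\nabla_\sy f$ and $A=\nabla_\sy\nabla_\sx f$.
\end{proof}

The first hypothesis on $f$ holds for every $f\in W^{1,2}(\Z)$. This is part of the tensorization assumption in \cite{GR20}, and it is automatic by \cite[Corollary 1.4]{ERS}.

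\section{Second order derivatives on a product of $\RCD$ spaces}

From now on $\X,\Y$ are $\RCD(K,\infty)$ spaces.

\subsection{Preparatory material}

\subsubsection{Calculus on a single $\RCD$ space}

Let $\M$ be an $\RCD(K,\infty)$ space with heat flow $\h_t$, and set
\[
\Test(\M):=\big\{g\in\Dom((-\Delta)^{3/2}):\ g,|\nabla g|\in L^\infty(\M)\big\}.
\]
For $T\in L^2(T^{\otimes2}\M)$ we write $T(w,z)$ for its pointwise product with $w\otimes z$. We use the following definitions and facts from \cite{AGS14}, \cite{S} and \cite[Sections 3.1--3.4]{G}, in which $g,\tilde g,h$ range over $\Test(\M)$.

\medskip\noindent\emph{Test objects.} The heat flow is Markovian, satisfies $|\nabla\h_tf|^2\le e^{-2Kt}\h_t(|\nabla f|^2)$, and maps $L^2\cap L^\infty$ into $\Test(\M)$ for $t>0$. The space $\Test(\M)$ is an algebra, dense in $L^2(\M)$, and $\la\nabla g,\nabla\tilde g\ra\in W^{1,2}(\M)$. The span $\TestV(\M)$ of the fields $h\nabla g$ is dense in $L^2(T\M)$. A tensor $T$ is determined by the functions $T(\nabla g,\nabla\tilde g)$.

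\medskip\noindent\emph{Hessian.} A function $f\in W^{1,2}(\M)$ is in $W^{2,2}(\M)$ if there is a tensor $\Hess f\in L^2(T^{\otimes2}\M)$, necessarily symmetric, such that
\begin{equation}\label{eq:defhess}
\begin{split}
-2\int h\Hess f(\nabla g,\nabla\tilde g)=\int\Big(&\la\nabla f,\nabla g\ra\Div(h\nabla\tilde g)+\la\nabla f,\nabla\tilde g\ra\Div(h\nabla g)\\
&+h\la\nabla f,\nabla\la\nabla g,\nabla\tilde g\ra\ra\Big).
\end{split}
\end{equation}
The domain of $\Delta$ is contained in $W^{2,2}(\M)$, and on it
\begin{equation}\label{eq:bochner}
\|\Hess f\|^2\le\|\Delta f\|^2-K\|\nabla f\|^2.
\end{equation}
For $f\in\Test(\M)$, \eqref{eq:defhess} is Koszul's formula
\begin{equation}\label{eq:koszul}
2\Hess f(\nabla g,\nabla\tilde g)=\la\nabla\la\nabla f,\nabla g\ra,\nabla\tilde g\ra+\la\nabla\la\nabla f,\nabla\tilde g\ra,\nabla g\ra-\la\nabla\la\nabla g,\nabla\tilde g\ra,\nabla f\ra,
\end{equation}
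which implies $\nabla\la\nabla g,\nabla\tilde g\ra=\Hess g(\nabla\tilde g,\cdot)+\Hess\tilde g(\nabla g,\cdot)$.

\medskip\noindent\emph{Covariant derivative.} Given $v\in L^2(T\M)$ and $T\in L^2(T^{\otimes2}\M)$, put
\begin{equation}\label{eq:R}
R_{v,T}(w,z):=\int\Big(T(w,z)+\nabla_Cz(w,v)+\la v,z\ra\Div w\Big)
\end{equation}
for $w\in\TestV(\M)$ and $z=\nabla\tilde g$, with $\nabla_Cz=\Hess\tilde g$. By definition, $v\in W^{1,2}_C(T\M)$ with $\nabla_Cv=T$ if $R_{v,T}(h\nabla g,\nabla\tilde g)=0$ for all $g,\tilde g,h$. The operator $\nabla_C$ is closed and densely defined. It satisfies $\nabla_C\nabla f=\Hess f$ for $f\in W^{2,2}(\M)$, and $\nabla_C(h\nabla g)=\nabla h\otimes\nabla g+h\Hess g$ \cite[Theorem 3.4.2]{G}.

Thus \eqref{eq:R} also makes sense for $z\in\TestV(\M)$, and by \eqref{eq:leib}
\begin{equation}\label{eq:move}
R_{v,T}(w,h\nabla\tilde g)=R_{v,T}(hw,\nabla\tilde g).
\end{equation}
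In particular, if $\nabla_Cv=T$, then $R_{v,T}$ vanishes on all pairs of test vector fields.

\begin{remark}
These are the definitions of \cite{G}. In \cite{GR20} the functions $g,\tilde g,h$ are taken with bounded support, and it is noted that the same spaces result. With the cut-off functions used there this is routine: the identities only involve $g,\tilde g$ near the support of $h$, and they are stable under uniformly bounded $W^{1,2}$-convergence of $h$.
\end{remark}

Let $\Pi_m(\M)$ be the set of products of $m$ test functions. Multipliers in $\Pi_4(\M)$ are enough to recognize derivatives:

\begin{lemma}\label{le:few}
Let $h$ range over $\Pi_4(\M)$ and $g,\tilde g$ over $\Test(\M)$.
\begin{itemize}
\item[i)] The functions $h$ are total in $L^2(\M)$, and the fields $h\nabla g$ are total in $L^2(T\M)$.
\item[ii)] If $R_{v,T}(h\nabla g,\nabla\tilde g)=0$ for all $h,g,\tilde g$, then $v\in W^{1,2}_C(T\M)$ and $\nabla_Cv=T$.
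\item[iii)] If $u\in L^2(\M)$ and $A\in L^2(T\M)$ satisfy $(A\,|\,h\nabla g)=-(u\,|\,\Div(h\nabla g))$ for all $h,g$, then $u\in W^{1,2}(\M)$ and $\nabla u=A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_n:=(1-{\sf d}(\cdot,B_n)/n)^+$, where $B_n$ is the ball of radius $n$ about a fixed point. Put $\eta_n:=\h_{t_n}\chi_n$, with $t_n\in(0,1)$ so small that $\|\eta_n-\chi_n\|\le2^{-n}$. Then $\eta_n\in\Test(\M)$, $0\le\eta_n\le1$, $\eta_n\to1$ a.e.\ and $|\nabla\eta_n|\le e^{|K|}/n$. For any test function $\varphi$ we have $\eta_n^3\varphi\in\Pi_4(\M)$, so i) and ii) follow from \eqref{eq:leib} and dominated convergence.

In iii), take $h=\eta_n^4$ and let $n\to\infty$ to get $(A\,|\,\nabla g)=-(u\,|\,\Delta g)$. Approximating $u$ in $L^2$ by its truncations, we see that this also holds for $g=\h_{2t}u$. Hence
\[
\|\nabla\h_tu\|^2=-(u\,|\,\Delta\h_{2t}u)\le\|A\|\,\|\nabla\h_{2t}u\|\le\|A\|\,\|\nabla\h_tu\|.
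\]
Letting $t\downarrow0$ gives $u\in W^{1,2}(\M)$. Then $A-\nabla u$ is orthogonal to every $h\nabla g$, so it vanishes by i).
\end{proof}

\subsubsection{The block matrix}

By Theorem \ref{thm:first}, local Hilbert bases of $L^2(T\X)$ and $L^2(T\Y)$ together form one of $L^2(T\Z)$. In this base a tensor $T\in L^2(T^{\otimes2}\Z)$ is a square summable matrix of functions. It therefore splits into four blocks
\[
T_{\sx\sx}\in L^2(T^{\otimes2}\X)\otimes L^2(\Y),\quad T_{\sx\sy},T_{\sy\sx}\in L^2(T\X)\otimes L^2(T\Y),\quad T_{\sy\sy}\in L^2(\X)\otimes L^2(T^{\otimes2}\Y),
\]
with $|T|^2=\sum|T_{\alpha\beta}|^2$ and $T(w,z)=\sum T_{\alpha\beta}(w_\alpha,z_\beta)$, summing over $\alpha,\beta\in\{\sx,\sy\}$. In a mixed block, each vector is paired with the factor to which it is tangent.

\begin{definition}
Let $\mathcal D$ be the space of $v=(v_\sx,v_\sy)\in L^2(T\Z)$ such that:
\begin{itemize}
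\item[i)] $v_\sx(\cdot,y)\in W^{1,2}_C(T\X)$ for a.e.\ $y$, and $\int_\Z|\nabla_{C,\sx}v_\sx|^2<\infty$;
\item[ii)] $v_\sy(x,\cdot)\in W^{1,2}_C(T\Y)$ for a.e.\ $x$, and $\int_\Z|\nabla_{C,\sy}v_\sy|^2<\infty$;
\item[iii)] $v_\sy\in W^{1,2}(\X;L^2(T\Y))$ and $v_\sx\in W^{1,2}(\Y;L^2(T\X))$.
\end{itemize}
For $v\in\mathcal D$, let $\bD v\in L^2(T^{\otimes2}\Z)$ be the tensor on the right hand side of \eqref{eq:intro}.
\end{definition}

\subsubsection{Sections of test functions}

By the spectral theorem there are realizations $L^2(\X)\cong L^2(\Omega)$ and $L^2(\Y)\cong L^2(\Omega')$ in which $-\Delta_\X$ and $-\Delta_\Y$ act as multiplication by non-negative functions $\lambda$ and $\mu$. Together they give a unitary map $f\mapsto\hat f$ from $L^2(\Z)$ to $L^2(\Omega\times\Omega')$.

\begin{lemma}\label{le:spec}
For $f\in L^2(\Z)$ and $r>0$ we have the following identities in $[0,\infty]$, the last one provided $\nabla_\sx f$ exists in $L^2$:
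\[
\|(-\Delta_\sx)^rf\|=\|\lambda^r\hat f\|,\qquad\|\nabla_\sx f\|=\|\lambda^{1/2}\hat f\|,\qquad\|\nabla_\sy\nabla_\sx f\|=\|(\lambda\mu)^{1/2}\hat f\|.
\]
The same holds with the variables exchanged, and $-\Delta_\Z$ acts as multiplication by $\lambda+\mu$.
\end{lemma}

\begin{proof}
The first two identities are \eqref{eq:norm} with $S=\Omega'$. For $F\in L^2(T\X)\otimes L^2(\Y)$, expanding in an orthonormal basis of $L^2(T\X)$ gives $\|\nabla_\sy F\|^2=\int_{\Omega'}\mu(s)\|F(s)\|^2$. For $F=\nabla_\sx f$ we have $F(s)=\nabla f(s)$ by Lemma \ref{le:closed}, and the third identity follows. Finally, by Theorem \ref{thm:first} the Dirichlet form of $\Z$ is $\int(\lambda+\mu)\hat f^2$ on its natural domain.
\end{proof}

\begin{lemma}\label{le:sect}
If $g\in\Test(\Z)$, then almost all its sections are test functions and $\Delta_\sx g,\Delta_\sy g\in L^2(\Z)$. Moreover $\nabla g\in\mathcal D$, and the tensor $\bH g:=\bD\nabla g$ is symmetric. Conversely, $a\otimes b\in\Test(\Z)$ for $a\in\Test(\X)$ and $b\in\Test(\Y)$.
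\end{lemma}

\begin{proof}
We have $(1+\lambda+\mu)^{3/2}\hat g\in L^2$, so $\hat g$ stays in $L^2$ when multiplied by $\lambda^{3/2}$, $\lambda$ or $(\lambda\mu)^{1/2}$. Apply Lemma \ref{le:spec}. The first multiplier gives $g(\cdot,y)\in\Test(\X)$ for a.e.\ $y$, since $g$ and $|\nabla_\sx g|\le|\nabla g|$ are bounded. The second gives $\Delta_\sx g\in L^2$, hence $\Hess_\sx g\in L^2$ by \eqref{eq:bochner}. The third gives the mixed derivatives. The variable $y$ is treated alike, and the symmetry of $\bH g$ follows from Theorem \ref{thm:schwarz}. The converse holds because $(\lambda+\mu)^{3/2}\le2(\lambda^{3/2}+\mu^{3/2})$.
\end{proof}

\subsection{The covariant derivative}

\subsubsection{From the factors to the product}

\begin{theorem}\label{thm:up}
If $v\in\mathcal D$, then $v\in W^{1,2}_C(T\Z)$ and $\nabla_Cv=\bD v$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\bD$ is compatible with the metric.} Let $g,\tilde g,h\in\Test(\Z)$, $w:=h\nabla g$ and $z:=\nabla\tilde g$. We claim that
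\begin{equation}\label{eq:compat}
\int_\Z\Big(\bD v(w,z)+\bD z(w,v)+\la v,z\ra\Div w\Big)=0.
\end{equation}
By Lemma \ref{le:sect}, $z\in\mathcal D$ and $\Div_\sx w_\sx,\Div_\sy w_\sy\in L^2(\Z)$. So by \eqref{eq:div} the integrand is the sum of the four functions
\[
I_{\alpha\beta}:=(\bD v)_{\alpha\beta}(w_\alpha,z_\beta)+(\bD z)_{\alpha\beta}(w_\alpha,v_\beta)+\la v_\beta,z_\beta\ra\Div_\alpha w_\alpha.
\]
Each term is integrable, because $|w|,|z|\in L^2\cap L^\infty$. By symmetry it suffices to treat $\alpha=\sx$.

For a.e.\ $y$ the sections of $g,\tilde g,h$ are test functions on $\X$. Hence $\int_\X I_{\sx\sx}(\cdot,y)=0$ by the definition of the covariant derivative on $\X$.

For $I_{\sx\sy}$, let $v^j,z^j$ be the coefficients of $v_\sy,z_\sy$ in a local Hilbert base of $L^2(T\Y)$. For a.e.\ $y$ their sections are in $W^{1,2}(\X)$, and those of $z^j$ are bounded. By \eqref{eq:dF} and \eqref{eq:leib},
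\[
I_{\sx\sy}=\sum_j\Big(\la\nabla_\sx v^j,z^jw_\sx\ra+v^j\Div_\sx(z^jw_\sx)\Big).
\]
Each summand has zero integral over $\X$. By Cauchy--Schwarz the series is dominated by the integrable function $|\bD v||w||z|+|\bD z||w||v|+|v||z||\Div_\sx w_\sx|$. This proves \eqref{eq:compat}.

\emph{Step 2: $\bH=\Hess$ on test functions.} Take $v=\nabla f$ with $f\in\Test(\Z)$ in \eqref{eq:compat}, and integrate the last term by parts. As $h$ is arbitrary,
\[
\la\nabla\la\nabla f,\nabla\tilde g\ra,\nabla g\ra=\bH f(\nabla g,\nabla\tilde g)+\bH\tilde g(\nabla g,\nabla f).
\]
Substitute this identity in each of the three terms of \eqref{eq:koszul}. Since $\bH f,\bH g,\bH\tilde g$ are symmetric, the terms in $\bH g$ and $\bH\tilde g$ cancel, and we get $\Hess f=\bH f$.

Thus $\bD z=\nabla_Cz$ in \eqref{eq:compat}, which becomes the definition of $\nabla_Cv=\bD v$.
\end{proof}

\subsubsection{From the product to the factors}

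\begin{theorem}\label{thm:down}
If $v\in W^{1,2}_C(T\Z)$, then $v\in\mathcal D$ and $\bD v=\nabla_Cv$.
\end{theorem}

\begin{proof}
Put $T:=\nabla_Cv$. Let $g\in\Test(\X)$, $a=a_1a_2\in\Pi_2(\X)$ and $b=b_1b_2\in\Pi_2(\Y)$. By the Leibniz rule,
\[
w:=(a\nabla g\otimes b,\,0)=(a_1\otimes b_1)\nabla(a_2g\otimes b_2)-(a_1g\otimes b_1)\nabla(a_2\otimes b_2).
\]
So $w\in\TestV(\Z)$, and $\Div w=\Div(a\nabla g)\otimes b$ by \eqref{eq:div}. Being a pure tensor, $w$ also lies in $\mathcal D$, so its covariant derivative is given by Theorem \ref{thm:up}. The same applies to the analogous fields tangent to $\Y$. We use $R_{v,T}(w,z)=0$ for two fields $z$ of this kind, built from $\tilde a\in\Pi_2(\X)$ and $\tilde b\in\Pi_2(\Y)$. As $w_\sy=0$, only the first row of $\bD z$ contributes.

First let $z=(\tilde a\nabla\tilde g\otimes\tilde b,0)$ with $\tilde g\in\Test(\X)$, and put $k:=b\tilde b$. Integrating in $y$ and using \eqref{eq:move} on $\X$, we get
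\[
0=R_{v_\sx[k],T_{\sx\sx}[k]}(a\nabla g,\tilde a\nabla\tilde g)=R_{v_\sx[k],T_{\sx\sx}[k]}(a\tilde a\nabla g,\nabla\tilde g).
\]
By Lemma \ref{le:few} ii), $\nabla_C(v_\sx[k])=T_{\sx\sx}[k]$.

Next let $z=(0,\tilde a\otimes\tilde b\nabla\tilde g)$ with $\tilde g\in\Test(\Y)$, and put $k:=b\tilde b\nabla\tilde g$. Integrating in $y$, we get
\[
0=\int_\X\Big(\la T_{\sx\sy}[k],a\tilde a\nabla g\ra+v_\sy[k]\big(a\la\nabla\tilde a,\nabla g\ra+\tilde a\Div(a\nabla g)\big)\Big).
\]
The factor multiplying $v_\sy[k]$ is $\Div(a\tilde a\nabla g)$. By Lemma \ref{le:few} iii), $\nabla(v_\sy[k])=T_{\sx\sy}[k]$.

In both cases $k$ ranges over a total set, by Lemma \ref{le:few} i). So Lemma \ref{le:closed} shows that $\nabla_{C,\sx}v_\sx$ and $\nabla_\sx v_\sy$ exist and equal $T_{\sx\sx}$ and $T_{\sx\sy}$. Exchanging $\X$ and $\Y$ gives the second row.
\end{proof}

\subsection{The Hessian}

\begin{theorem}\label{thm:hess}
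A function $f\in W^{1,2}(\Z)$ belongs to $W^{2,2}(\Z)$ if and only if:
\begin{itemize}
\item[i)] $f(\cdot,y)\in W^{2,2}(\X)$ for a.e.\ $y$, and $\int_\Z|\Hess_\sx f|^2<\infty$;
\item[ii)] $f(x,\cdot)\in W^{2,2}(\Y)$ for a.e.\ $x$, and $\int_\Z|\Hess_\sy f|^2<\infty$;
\item[iii)] $\nabla_\sy f\in W^{1,2}(\X;L^2(T\Y))$, or equivalently $\nabla_\sx f\in W^{1,2}(\Y;L^2(T\X))$.
\end{itemize}
In this case
\begin{equation}\label{eq:block}
\Hess f=\begin{pmatrix}\Hess_\sx f&\nabla_\sx\nabla_\sy f\\ \nabla_\sy\nabla_\sx f&\Hess_\sy f\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
On any $\RCD(K,\infty)$ space, a function $f\in W^{1,2}$ is in $W^{2,2}$ if and only if $\nabla f\in W^{1,2}_C$, and then $\Hess f=\nabla_C\nabla f$. One implication was recalled above. For the other, let $T=\nabla_C\nabla f$. The identity
\[
R_{\nabla f,T}(h\nabla g,\nabla\tilde g)+R_{\nabla f,T}(h\nabla\tilde g,\nabla g)=0
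\]
is \eqref{eq:defhess} with the symmetric part of $T$ in place of $\Hess f$, by the formula following \eqref{eq:koszul}.

Applying this on $\X$ and $\Y$, and using Theorem \ref{thm:schwarz}, we see that i)--iii) mean $\nabla f\in\mathcal D$. Applying it on $\Z$, we conclude by Theorems \ref{thm:up} and \ref{thm:down}.
\end{proof}

\subsection{The closures of test objects}

Recall that $H^{1,2}_C$ is the closure of $\TestV$ in $W^{1,2}_C$. Likewise $H^{2,2}$ is the closure of $\Test$, or equivalently of $\Dom(\Delta)$, in $W^{2,2}$ \cite[Section 3.3]{G}. The `if' part of iii) below is the point left open in \cite{GR20}.

\begin{theorem}
\begin{itemize}
\item[i)] If $f,\Delta_\sx f,\Delta_\sy f\in L^2(\Z)$, then $f\in H^{2,2}(\Z)$.
\item[ii)] If $v\in H^{1,2}_C(T\Z)$, then $v_\sx(\cdot,y)\in H^{1,2}_C(T\X)$ and $v_\sy(x,\cdot)\in H^{1,2}_C(T\Y)$ for a.e.\ $y$ and $x$.
\item[iii)] A function $f\in W^{2,2}(\Z)$ belongs to $H^{2,2}(\Z)$ if and only if $f(\cdot,y)\in H^{2,2}(\X)$ and $f(x,\cdot)\in H^{2,2}(\Y)$ for a.e.\ $y$ and $x$.
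\end{itemize}
\end{theorem}

\begin{proof}
In i), $f\in\Dom(\Delta_\Z)$ by Lemma \ref{le:spec}. By \eqref{eq:intro} and \eqref{eq:block}, convergence in $W^{1,2}_C(T\Z)$ or $W^{2,2}(\Z)$ implies, along a subsequence, convergence of almost all sections in the corresponding space of the factor. Sections of test objects are test objects by Lemma \ref{le:sect}. This gives ii) and the `only if' in iii).

For the `if', regard $\mathcal F:=L^2(\X)\otimes H^{2,2}(\Y)=L^2(\X;H^{2,2}(\Y))$ as a subspace of $L^2(\Z)$. It contains $f$, by assumption and Theorem \ref{thm:hess}. For $u\in\mathcal F$ put
\[
N(u):=\|u\|_{\mathcal F}+\|\lambda\hat u\|+\|(\lambda\mu)^{1/2}\hat u\|.
\]
If $N(u)<\infty$, then Lemma \ref{le:spec}, \eqref{eq:bochner} on $\X$ and Theorem \ref{thm:hess} give $u\in W^{2,2}(\Z)$ and $\|u\|_{W^{2,2}(\Z)}\le CN(u)$.

Split $f=f_1+f_2$, where $\hat f_1$ is the restriction of $\hat f$ to $\{\lambda\le\mu\}$. Since $f$ has mixed derivatives, $(\lambda\mu)^{1/2}\hat f\in L^2$, and therefore $\lambda\hat f_1\in L^2$ and $\mu\hat f_2\in L^2$. The latter and \eqref{eq:bochner} on $\Y$ give $f_2\in\mathcal F$. Hence $f_1=f-f_2\in\mathcal F$ and $N(f_1)<\infty$.

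Let $P_n$ be the spectral projection of $-\Delta_\X$ onto $[0,n]$, acting on the first factor. Then $N(f_1-P_nf_1)\to0$. On $P_n\mathcal F$ we have $N\le C_n\|\cdot\|_{\mathcal F}$, because $\lambda\le n$ there. The functions $a\otimes b$ with $a\in P_nL^2(\X)$ and $b\in\Dom(\Delta_\Y)$ are total in $P_n\mathcal F$, and they lie in $\Dom(\Delta_\Z)$. So each $P_nf_1$ belongs to $H^{2,2}(\Z)$, and hence so does $f_1$. Exchanging the variables gives $f_2\in H^{2,2}(\Z)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AGS14}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
Metric measure spaces with Riemannian Ricci curvature bounded from below.
{\em Duke Math. J.}, 163(7):1405--1490, 2014.

\bibitem{AGS15}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds.
{\em Ann. Probab.}, 43(1):339--404, 2015.

\bibitem{BH}
N.~Bouleau and F.~Hirsch.
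{\em Dirichlet forms and analysis on Wiener space}.
De Gruyter, Berlin, 1991.

\bibitem{Br}
M.~Braun.
Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel.
arXiv:2010.01849.

\bibitem{ERS}
S.~Eriksson-Bique, T.~Rajala, and E.~Soultanis.
Tensorization of quasi-Hilbertian Sobolev spaces.
arXiv:2209.03040.

\bibitem{G}
N.~Gigli.
Nonsmooth differential geometry---an approach tailored for spaces with Ricci curvature bounded from below.
{\em Mem. Amer. Math. Soc.}, 251(1196), 2018.

\bibitem{GR17}
N.~Gigli and C.~Rigoni.
Recognizing the flat torus among ${\rm RCD}^*(0,N)$ spaces via the study of the first cohomology group.
{\em Calc. Var. Partial Differential Equations}, 57(4):Art.~104, 2018.

\bibitem{GR20}
N.~Gigli and C.~Rigoni.
Partial derivatives in the nonsmooth setting.
arXiv:2012.03602.

\bibitem{Ko}
H.~Kosaki.
Characteristic matrix of the tensor product of operators.
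{\em J. Operator Theory}, 40:357--372, 1998.

\bibitem{RS}
M.~Reed and B.~Simon.
{\em Methods of modern mathematical physics. I. Functional analysis}.
Academic Press, New York, revised edition, 1980.

\bibitem{S}
G.~Savar\'e.
Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces.
{\em Discrete Contin. Dyn. Syst.}, 34(4):1641--1661, 2014.

\end{thebibliography}

\end{document}
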